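\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dx}{\,dx}
\newcommand{\PiCR}{\Pi_{\rm CR}}
\newcommand{\PiRT}{\Pi_{\rm RT}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The lower bound property for Stokes and buckling eigenvalues]{The lower bound property and its failure for Stokes eigenvalues by the Crouzeix--Raviart element and buckling eigenvalues by the Morley element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The question whether the Crouzeix--Raviart element always approximates Stokes eigenvalues from below on fine meshes is answered in the negative. Equivalently, the Morley element can overestimate the buckling load of a clamped plate on arbitrarily fine meshes. On the square, and on every regular polygon with more sides, there is a triangulation whose uniform refinements produce a first eigenvalue that converges from above at exactly second order. On the other hand, every eigenvalue on a convex polygon is proved to converge from below if the sum of the squared edge lengths is the same for all initial triangles. This covers all uniform triangulations and needs no extra regularity or saturation assumption. Both results come from an identity which writes the leading term of the error as a sum of squares and one indefinite term that involves the pressure.
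\end{abstract}

\maketitle

\section{Introduction}
Lower bounds of eigenvalues are needed whenever a computed frequency or critical load has to be on the safe side. Conforming elements give upper bounds, while many nonconforming elements are observed to give lower bounds. For plates, this was reported by Rannacher in 1979 \cite{Ran}. Armentano and Dur\'an \cite{AD} proved the asymptotic lower bound property of the Crouzeix--Raviart (CR) element for the Laplacian when the eigenfunction is singular. For the vibration of plates, the property of the Morley element was established in \cite{HHL,YLB,YLBL}. The general theory of \cite{HHL} was carried over to the Stokes operator in \cite{HH}. On coarse meshes the Morley element need not give lower bounds \cite{CG}, and bounds valid on every mesh are obtained in \cite{CG,XXL} by an explicit downward correction of the discrete eigenvalues.

The asymptotic results rest on a decomposition of the eigenvalue error into the squared energy error and an interpolation term, and on a proof that the latter is of higher order. This argument breaks down for the CR approximation of the Stokes operator on a convex polygon. The eigenfunctions belong to $H^2$, and both terms are of second order. The same holds for the Morley approximation of the buckling problem, which is the stream function form of the same discrete problem. Asymptotic expansions of these eigenvalues were derived by Chen, Han and Ma \cite{CHM} by supercloseness, in order to justify extrapolation. To our knowledge, the sign of the error has remained open, both on uniform and on general triangulations.

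Two results on this sign are proved here, for the uniform refinements of an initial triangulation. The first one, Theorem \ref{Th:below}, states that all eigenvalues converge from below if the sum of the squared edge lengths is the same for all initial triangles. The second one, Theorem \ref{Th:above}, states that a condition on the mesh cannot be avoided. On every regular polygon with at least four sides, the first eigenvalue converges from above for a suitable initial triangulation. Thus the asymptotic lower bound property of the Morley element does not extend from vibration to buckling, even for the clamped square.

The analysis uses two known techniques. As in \cite{AD,HM1}, the commuting property of the CR interpolation converts the consistency error into an interpolation error, and as in \cite{HM1,HM2} the latter is evaluated by Taylor expansions. The energy error is treated through the relation between the CR element and the Raviart--Thomas (RT) element, see \cite{CHM,HM2,Mar}. The main new ingredient is a determinant identity for the RT interpolation error. It shows that all indefinite terms which involve only the velocity cancel. What remains is a sum of squares and a multiple of $\nabla p\cdot\Delta u$. This product has a positive integral, which gives the first result. It takes negative values near the center of a regular polygon, which leads to the second.

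Section 2 introduces the eigenvalue problems and some local expansions. Section 3 identifies the leading term of the eigenvalue error. Section 4 proves convergence from below, and Section 5 constructs the triangulations with convergence from above.

\section{Notations and Preliminaries}
\subsection{Notations}
Let $\Om\subset\R^2$ be a bounded convex polygon. The inner product and the norm of $L^2(\Om)$ are written $(\cdot,\cdot)$ and $\|\cdot\|$ for scalars, vectors and matrices alike. The gradient of a vector field is its Jacobian matrix, and $\curl\phi=(\partial_2\phi,-\partial_1\phi)^T$. For $2\times2$ matrices, let $A:B=\tr(A^TB)$, $|A|^2=A:A$ and $\dev A=A-\frac12(\tr A)I$. The coordinate vectors are $\mathbf e_1$ and $\mathbf e_2$.

Let a triangle $K$ have area $|K|$, centroid $x_K$ and edges $e_j$, $1\le j\le3$, with midpoints $m_j$, outer unit normals $n_j$ and counterclockwise unit tangents $t_j$. Set
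\[
y_j=m_j-x_K,\qquad H_K=\sum_{j=1}^3|e_j|^2,\qquad
S_K=\frac1{|K|}\int_K(x-x_K)(x-x_K)^T\dx=\frac13\sum_{j=1}^3y_jy_j^T .
\]
The matrix $S_K$ is positive definite and $\tr S_K=H_K/36$.

Let $\cT_0$ be any conforming triangulation of $\Om$, called the initial triangulation. For $h=1/N$ with $N\in\mathbb N$, its uniform refinement $\cT_h$ is obtained by dividing each $K\in\cT_0$ into $N^2$ translates of $hK$ and $-hK$. These meshes are shape-regular and quasi-uniform. Let $\varepsilon_h$ be the function which equals $\pm1$ on the translates of $\pm hK$. Denote by $\nabla_h$ the piecewise gradient and by $\Pi_0$ the $L^2$ projection onto piecewise constants on $\cT_h$. Constants $C$ may depend on $\cT_0$ and on the eigenvalue considered, but not on $h$.

\subsection{Nonconforming elements for the Stokes and buckling problems}
Let $V$ be the space of divergence-free fields in $H^1_0(\Om,\R^2)$. The Stokes eigenvalue problem seeks $u\in V\setminus\{0\}$ and $p\in L^2(\Om)$ of mean zero with
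\begin{equation}\label{stokes}
-\Delta u+\nabla p=\lambda u .
\end{equation}
Its eigenvalues are $0<\lambda_1\le\lambda_2\le\cdots$. Denote by $E_k\subset V$ the eigenspace of $\lambda_k$. The pressure depends linearly on $u\in E_k$. With $u=\curl\phi$, the problem \eqref{stokes} is equivalent to the buckling problem of a clamped plate,
\begin{equation}\label{buckling}
\Delta^2\phi+\lambda\Delta\phi=0,\qquad \phi\in H^2_0(\Om).
\end{equation}
Define $w=-\Delta\phi/\lambda$ and $\eta=w-\phi$. Then
\begin{equation}\label{split}
\Delta w+\lambda w=0,\qquad\Delta\eta=0,\qquad
\Delta u=-\lambda\curl w,\qquad\nabla p=-\lambda\curl\eta .
\end{equation}
In particular, all these functions are real analytic in $\Om$.

$\bullet$\quad The CR space \cite{CR} consists of the piecewise affine vector fields on $\cT_h$ which are continuous at the midpoints of interior edges and vanish at the midpoints of boundary edges. Let $V_h$ be its subspace of piecewise divergence-free fields. The discrete problem seeks $u_h\in V_h\setminus\{0\}$ with
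\begin{equation}\label{discrete}
(\nabla_hu_h,\nabla_hv_h)=\lambda_h(u_h,v_h)\quad\text{for all }v_h\in V_h .
\end{equation}
Its eigenvalues are $0<\lambda_{1,h}\le\lambda_{2,h}\le\cdots$.

$\bullet$\quad The Morley space $M_h$ consists of the piecewise quadratic functions whose vertex values and midpoint normal derivatives are single-valued and vanish on $\partial\Om$. The discrete buckling problem seeks $\phi_h\in M_h\setminus\{0\}$ with
\begin{equation}\label{morley}
(\nabla_h^2\phi_h,\nabla_h^2\psi_h)=\lambda_h(\nabla_h\phi_h,\nabla_h\psi_h)\quad\text{for all }\psi_h\in M_h .
\end{equation}
On a simply connected domain, the piecewise curl is a bijection from $M_h$ onto $V_h$, see \cite{FM}. Hence \eqref{discrete} and \eqref{morley} have the same eigenvalues, and every result below applies to both.

For $f\in L^2(\Om,\R^2)$, let $Tf\in V$ and $T_hf\in V_h$ be the exact and the discrete velocity of the Stokes problem with load $f$. Since $\Om$ is convex, the $H^2$ norm of $Tf$ and the $H^1$ norm of its pressure are bounded by $C\|f\|$, see \cite{KO}. The $L^2$ error estimate in \cite{CR} then gives
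\begin{equation}\label{L2}
\|(T-T_h)f\|\le Ch^2\|f\| .
\end{equation}

Let $\PiCR$ be the piecewise affine interpolation that preserves the mean values on edges. Let $\PiRT$ be the interpolation onto fields of the form $a+bx$, $a\in\R^2$, $b\in\R$, on each element that preserves the mean normal components on edges. It acts on matrices row by row. These operators have the commuting properties
\begin{equation}\label{commuting}
\nabla_h\PiCR v=\Pi_0\nabla v,\qquad \dv\PiRT\tau=\Pi_0\dv\tau .
\end{equation}
In particular, $\PiCR$ maps $V$ into $V_h$.

\subsection{Expansions of interpolation errors}
For a triangle $K$ and $G\in\R^{2\times2}$, define the vector
\begin{equation}\label{cK}
c_K(G)=-\frac1{|K|}\sum_{j=1}^3|e_j|\,(n_j\cdot Gy_j)\,y_j .
\end{equation}
Let $\hat K$ be the equilateral triangle with $y_j=n_j=(\cos\frac{2\pi j}3,\sin\frac{2\pi j}3)^T$. Since $|e_j|/|\hat K|=2/3$,
\begin{equation}\label{reference}
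S_{\hat K}=\tfrac12I,\qquad c_{\hat K}(G)=\tfrac12\,(G_{22}-G_{11},\ G_{12}+G_{21})^T .
\end{equation}
The vector $|e_j|n_j/|K|$ is the gradient of the affine function which equals one at $m_j$ and zero at the other two midpoints. Therefore, for any invertible matrix $A$,
\begin{equation}\label{affine}
S_{AK}=AS_KA^T,\qquad c_{AK}(G)=A\,c_K(A^{-1}GA).
\end{equation}
Both quantities are invariant under translations of $K$.

The next lemma is a form of the Taylor expansions in \cite{HM1,HM2} which needs no extra regularity.

\begin{lemma}\label{Lm:taylor}
Let $K\in\cT_0$, $v\in H^2(K)$, $g\in L^2(K)$ and $\tau\in H^1(K,\R^2)$. As $h\to0$,
\begin{align}
h^{-2}\int_K|\nabla_h(v-\PiCR v)|^2\dx&\to\int_K\tr\big((\nabla^2v)^2S_K\big)\dx,\label{lim1}\\
h^{-2}\int_Kg\,(v-\PiCR v)\dx&\to-\frac12\int_Kg\,S_K:\nabla^2v\dx,\label{lim2}\\
h^{-1}\varepsilon_h\Pi_0(\tau-\PiRT\tau)&\to c_K(\nabla\tau)\quad\text{in }L^2(K,\R^2).\label{lim3}
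\end{align}
\end{lemma}

\begin{proof}
First consider a single triangle $K'$ with centroid at the origin, and let $v=\frac12x^TWx$ with $W$ symmetric, and $\tau=Gx$. By \eqref{commuting}, $\nabla(v-\PiCR v)=Wx$, and the mean of $|Wx|^2$ is $\tr(W^2S_{K'})$. The origin divides $K'$ into three triangles of equal area. By homogeneity, the mean of $v$ on each of them is half of its mean on the corresponding edge. The mean of $\PiCR v$ is the average of the three edge means, and so it is twice the mean of $v$. Hence $v-\PiCR v$ has mean $-\frac12S_{K'}:W$. The field $\PiRT\tau$ has constant divergence and constant normal components, so that
\[
\int_{K'}\PiRT\tau\dx=\int_{\partial K'}(\PiRT\tau\cdot n)\,x\,ds=-|K'|\,c_{K'}(G).
\]
Thus $\tau-\PiRT\tau$ has mean $c_{K'}(G)$.

If $K'$ is a translate of $\pm hK$, then $S_{K'}=h^2S_K$ and $c_{K'}=\pm hc_K$ by \eqref{affine}. Taylor's formula now proves \eqref{lim1}--\eqref{lim3} for $v,g,\tau$ smooth on $\overline K$. The general case follows by density from the standard bounds
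\begin{gather*}
\|v-\PiCR v\|_{L^2(K)}+h\|\nabla_h(v-\PiCR v)\|_{L^2(K)}\le Ch^2|v|_{H^2(K)},\\
\|\tau-\PiRT\tau\|_{L^2(K)}\le Ch|\tau|_{H^1(K)},
\end{gather*}
and the lemma is proved.
\end{proof}

\section{The leading term of the eigenvalue error}
Let $(\lambda,u,p)$ solve \eqref{stokes}, and let $\sigma=\nabla u-pI\in H^1(\Om,\R^{2\times2})$ be the pseudostress. The Jacobian of its $i$-th row is
\[
G_i=\nabla^2u_i-\mathbf e_i(\nabla p)^T,\qquad i=1,2 .
\]
For any triangle $K$ and $x\in\Om$, let $Y_K(x)$ be the matrix with rows $c_K(G_1(x))^T$ and $c_K(G_2(x))^T$. Define the error density
\begin{equation}\label{Q}
Q_K=\frac{H_K}{36}\,\nabla p\cdot\Delta u+\nabla p\cdot S_K\nabla p
+\frac12(\tr Y_K)^2+\big((Y_K)_{12}-(Y_K)_{21}\big)^2,
\end{equation}
and the following quadratic form on the eigenspace:
\begin{equation}\label{cQ}
\cQ(u)=\sum_{K\in\cT_0}\int_KQ_K\dx .
\end{equation}
The density $Q_K$ is invariant under rotations of the coordinate system and under translations of $K$. By \eqref{affine}, $Q_{tK}=t^2Q_K$ for any real $t\ne0$. This section shows that $h^2\cQ(u)$ is the leading term of $\lambda-\lambda_h$.

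\subsection{A determinant identity}
\begin{lemma}\label{Lm:det}
Let $F,G\in\R^{2\times2}$ and $B=FG-GF$. For any triangle $K$,
\begin{equation}\label{det}
-2\det\big(c_K(F),c_K(G)\big)=(BS_K)_{12}-(BS_K)_{21}.
\end{equation}
\end{lemma}

\begin{proof}
The entries of $B$ are
\begin{equation}\label{B}
\begin{split}
B_{12}&=(F_{11}-F_{22})G_{12}-(G_{11}-G_{22})F_{12},\\
B_{21}&=(G_{11}-G_{22})F_{21}-(F_{11}-F_{22})G_{21},\\
B_{11}&=-B_{22}=F_{12}G_{21}-G_{12}F_{21}.
\end{split}
\end{equation}
By \eqref{reference}, both sides of \eqref{det} equal $\frac12(B_{12}-B_{21})$ for $K=\hat K$. If $K$, $F$, $G$ are replaced by $AK$, $AFA^{-1}$, $AGA^{-1}$, then $BS_K$ becomes $ABS_KA^T$, and both sides are multiplied by $\det A$ according to \eqref{affine}. This proves \eqref{det} for every triangle.
\end{proof}

\begin{lemma}\label{Lm:squares}
Let $(\lambda,u,p)$ solve \eqref{stokes}. For any triangle $K$, it holds in $\Om$ that
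\begin{equation}\label{squares}
\sum_{i=1}^2\Big(\tr\big((\nabla^2u_i)^2S_K\big)+\lambda u_i\,S_K:\nabla^2u_i\Big)+|\dev Y_K|^2=Q_K .
\end{equation}
\end{lemma}

\begin{proof}
Write $S=S_K$, $Y=Y_K$, $g=\nabla p$ and $W_i=\nabla^2u_i$, and set $\delta=\det W_1+\det W_2$. Since $\lambda u_i=g_i-\tr W_i$ and $W_i^2-(\tr W_i)W_i=-(\det W_i)I$, the sum in \eqref{squares} equals
\begin{equation}\label{part1}
-\delta\tr S+\sum_{i=1}^2g_i\,S:W_i .
\end{equation}
Every $2\times2$ matrix satisfies
\begin{equation}\label{part2}
|\dev Y|^2=-2\det Y+\tfrac12(\tr Y)^2+(Y_{12}-Y_{21})^2 .
\end{equation}
Let $u=\curl\phi$ and $a_j=\partial_1^{3-j}\partial_2^j\phi$, $0\le j\le3$. Then
\begin{equation}\label{W}
W_1=\begin{pmatrix}a_1&a_2\\a_2&a_3\end{pmatrix},\qquad
W_2=-\begin{pmatrix}a_0&a_1\\a_1&a_2\end{pmatrix},\qquad
\Delta u=\begin{pmatrix}a_1+a_3\\-a_0-a_2\end{pmatrix}.
\end{equation}
For $G_i=W_i-\mathbf e_ig^T$ and $B=G_1G_2-G_2G_1$, the formulas \eqref{B} give
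\begin{gather*}
B_{12}=\delta+g_2^2+a_1g_1-a_0g_2,\qquad
-B_{21}=\delta+g_1^2+a_3g_1-a_2g_2,\\
B_{11}=g_1g_2+a_1g_2-a_2g_1 .
\end{gather*}
By Lemma \ref{Lm:det}, $-2\det Y=-B_{21}S_{11}+2B_{11}S_{12}+B_{12}S_{22}$. On the other hand,
\[
\sum_{i=1}^2g_i\,S:W_i=(a_1g_1-a_0g_2)S_{11}+2(a_2g_1-a_1g_2)S_{12}+(a_3g_1-a_2g_2)S_{22}.
\]
Adding these two expressions yields
\begin{equation}\label{part3}
-2\det Y+\sum_{i=1}^2g_i\,S:W_i=\delta\tr S+g\cdot Sg+(\tr S)\,g\cdot\Delta u .
\end{equation}
The identity \eqref{squares} follows from \eqref{part1}, \eqref{part2} and \eqref{part3}.
\end{proof}

\subsection{Expansion of the eigenvalues}
\begin{lemma}\label{Lm:source}
Let $(\lambda,u,p)$ solve \eqref{stokes} and $f=\lambda u$. Then
\[
\lim_{h\to0}h^{-2}\big(f,(T_h-T)f\big)=\cQ(u).
\]
\end{lemma}

\begin{proof}
Note that $Tf=u$. Let $u^h=T_hf$ and $z_h=\PiCR u-u^h\in V_h$. By \eqref{commuting},
$(\nabla u,\nabla_hu^h)=(f,\PiCR u)$. Hence
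\[
\|\nabla_h(u-u^h)\|^2=(f,u)+(f,u^h)-2(f,\PiCR u).
\]
Since $\nabla_h(u-\PiCR u)$ is orthogonal to $\nabla_hz_h$, this can be written as
\begin{equation}\label{identity}
(f,u^h-u)=\|\nabla_h(u-\PiCR u)\|^2-2(f,u-\PiCR u)+\|\nabla_hz_h\|^2 .
\end{equation}
Let $Y\in L^2(\Om,\R^{2\times2})$ equal $Y_K$ on each $K\in\cT_0$. In view of \eqref{lim1}, \eqref{lim2} and Lemma \ref{Lm:squares}, it suffices to show that
\begin{equation}\label{zlimit}
h^{-1}\|\nabla_hz_h\|\to\|\dev Y\| .
\end{equation}

The normal components of $\PiRT\sigma$ are constant and single-valued on each edge, and $\dv\PiRT\sigma=-\Pi_0f$. An elementwise integration by parts therefore gives $(\PiRT\sigma,\nabla_hv_h)=(\Pi_0f,v_h)$ for $v_h\in V_h$. As $\nabla_hv_h$ is piecewise constant and trace-free,
\begin{equation}\label{residual}
\begin{split}
(\nabla_hz_h,\nabla_hv_h)&=(\sigma,\nabla_hv_h)-(f,v_h)\\
&=\big(\dev\Pi_0(\sigma-\PiRT\sigma),\nabla_hv_h\big)-(f-\Pi_0f,v_h-\Pi_0v_h).
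\end{split}
\end{equation}
The last term is bounded by $Ch^2\|\nabla f\|\,\|\nabla_hv_h\|$. By \eqref{lim3},
\begin{equation}\label{Ylimit}
h^{-1}\varepsilon_h\dev\Pi_0(\sigma-\PiRT\sigma)\to\dev Y\quad\text{in }L^2 .
\end{equation}
The choice $v_h=z_h$ yields $\limsup h^{-1}\|\nabla_hz_h\|\le\|\dev Y\|$.

For the opposite inequality, let $Z$ be a smooth trace-free matrix field which vanishes near the edges of $\cT_0$. On $K\in\cT_0$, the matrices $n_jn_j^T$ form a basis of the symmetric matrices, so the matrices $t_jn_j^T$ form a basis of the trace-free ones. Thus
\[
Z=\sum_{j=1}^3b_j\,\frac{|e_j|}{|K|}\,t_jn_j^T\quad\text{on }K
\]
with smooth functions $b_j$ which vanish near $\partial K$. Define a CR field $v_h$ by the value $hb_j(m)t_j$ at the midpoint $m$ of each edge of $\cT_h$ which lies in $K$ and is parallel to $e_j$. On each element, $\nabla_hv_h$ is a combination of the $t_jn_j^T$. Hence $v_h\in V_h$, and moreover $\varepsilon_h\nabla_hv_h=Z+O(h)$ uniformly. Now \eqref{residual} and \eqref{Ylimit} give
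\[
(\dev Y,Z)=\lim_{h\to0}h^{-1}(\nabla_hz_h,\nabla_hv_h)\le\|Z\|\liminf_{h\to0}h^{-1}\|\nabla_hz_h\| .
\]
Such fields $Z$ are dense among the trace-free $L^2$ fields, which proves \eqref{zlimit}.
\end{proof}

\begin{theorem}\label{Th:expansion}
Let $\Om$ be a convex polygon and $\cT_0$ any initial triangulation. For every $k\ge1$, as $h\to0$,
\[
\min_{u\in E_k,\ \|u\|=1}\cQ(u)-o(1)\le\frac{\lambda_k-\lambda_{k,h}}{h^2}\le\max_{u\in E_k,\ \|u\|=1}\cQ(u)+o(1).
\]
In particular, if $\lambda_k$ is simple with normalized eigenfunction $u$, then $\lambda_k-\lambda_{k,h}=\cQ(u)h^2+o(h^2)$.
\end{theorem}

\begin{proof}
The operators $T$ and $T_h$ are compact, self-adjoint and nonnegative on $L^2(\Om,\R^2)$. Their nonzero eigenvalues are $\lambda_j^{-1}$ and $\lambda_{j,h}^{-1}$. By \eqref{L2} and the min-max principle, $|\lambda_{k,h}^{-1}-\lambda_k^{-1}|\le Ch^2$. A normalized eigenfunction $u_h$ of $\lambda_{k,h}$ therefore satisfies $\|(T-\lambda_k^{-1})u_h\|\le Ch^2$. Since $\lambda_k^{-1}$ is isolated in the spectrum of $T$, there is $u\in E_k$, depending on $h$, with $\|u\|=1$ and $\|u-u_h\|\le Ch^2$. The equality
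\[
(\lambda_{k,h}^{-1}-\lambda_k^{-1})(u,u_h)=\big((T_h-T)u,u_h\big)
\]
and \eqref{L2} then give
\[
\lambda_k-\lambda_{k,h}=\lambda_k^2\big((T_h-T)u,u\big)+O(h^4).
\]
By Lemma \ref{Lm:source}, the quadratic forms $h^{-2}\lambda_k^2((T_h-T)\,\cdot\,,\cdot)$ converge to $\cQ$ pointwise on $E_k$. As $E_k$ has finite dimension, the convergence is uniform on its unit sphere, and the assertion follows.
\end{proof}

\section{Convergence from below}
Only the first term of \eqref{Q} can be negative. This section shows that its total contribution is positive if $H_K$ does not vary too much.

\begin{lemma}\label{Lm:pressure}
For any solution of \eqref{stokes} with $u\ne0$, neither $p$ nor $\eta$ is constant.
\end{lemma}

\begin{proof}
By \eqref{split}, it suffices to consider $\eta$. Suppose that it is constant. Let $e$ be a side of $\Om$ and $d_e$ the distance to the line through $e$. The function
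\[
w-\eta\cos(\sqrt\lambda\,d_e)=\phi+\eta\big(1-\cos(\sqrt\lambda\,d_e)\big)\in H^2(\Om)
\]
is annihilated by $\Delta+\lambda$, and it vanishes on $e$ together with its gradient. Its extension by zero across the interior of $e$ solves the same equation, and is therefore analytic. Hence $w=\eta\cos(\sqrt\lambda\,d_e)$ in $\Om$. This can hold for two nonparallel sides only if $\eta=0$ and $w=0$. Then $\phi=0$, a contradiction.
\end{proof}

By this lemma and compactness,
\[
\omega_k:=\min\big\{\|\nabla p\|/\lambda_k:\ u\in E_k,\ \|u\|=1\big\}>0 .
\]
This number depends only on $\Om$ and $k$. Let $H_{\min}$ and $H_{\max}$ be the smallest and the largest value of $H_K$ over $K\in\cT_0$.

\begin{theorem}\label{Th:below}
Let $\Om$ be a convex polygon and suppose that $H_{\max}<(1+2\omega_k)H_{\min}$. Then there is $c>0$ such that
\[
\lambda_{k,h}\le\lambda_k-ch^2\quad\text{for all sufficiently small }h .
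\]
If $H_K$ is the same for all $K\in\cT_0$, this applies to every $k$, and
\[
\liminf_{h\to0}\frac{\lambda_k-\lambda_{k,h}}{h^2}\ge\frac{H_K}{36}\,\omega_k^2\lambda_k^2 .
\]
\end{theorem}

\begin{proof}
Let $u\in E_k$ with $\|u\|=1$, and set $\bar H=(H_{\max}+H_{\min})/2$. Note that $\Delta u=\nabla p-\lambda_ku$ and $(u,\nabla p)=0$. Dropping the nonnegative terms of \eqref{Q} gives
\begin{align*}
36\,\cQ(u)&\ge\sum_{K\in\cT_0}H_K\int_K|\nabla p|^2\dx-\lambda_k\sum_{K\in\cT_0}(H_K-\bar H)\int_Ku\cdot\nabla p\dx\\
&\ge\|\nabla p\|\Big(H_{\min}\|\nabla p\|-\tfrac12(H_{\max}-H_{\min})\lambda_k\Big)\\
&\ge\omega_k\lambda_k^2\Big(\omega_kH_{\min}-\tfrac12(H_{\max}-H_{\min})\Big)>0 .
\end{align*}
Both assertions follow from Theorem \ref{Th:expansion}.
\end{proof}

The condition holds for every $k$ whenever the initial triangles are congruent. This includes all uniform triangulations, in which any two adjacent triangles form a parallelogram. It also includes the division of a regular polygon into triangles with a common vertex at its center.

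\section{Convergence from above}
The construction has three steps. The first reduces the problem to the sign of $Q_K$ at a single point. The second chooses the shape of $K$ so that the squares in \eqref{Q} are controlled by the pressure. The third verifies the resulting conditions for regular polygons.

\subsection{Construction of the initial triangulation}
\begin{lemma}\label{Lm:mesh}
Let $(\lambda,u,p)$ solve \eqref{stokes}. If $Q_K(x_0)<0$ for some triangle $K$ and some $x_0\in\Om$, then there is an initial triangulation $\cT_0$ of $\Om$ with $\cQ(u)<0$.
\end{lemma}

\begin{proof}
By continuity and scaling, there is a small homothetic copy $K_0$ of $K$ around $x_0$, with closure in $\Om$, such that
\[
\int_{K_0}Q_{K_0}\dx=-2\rho<0 .
\]
Complete $K_0$ to a conforming triangulation $\mathcal S$ of $\Om$, and fix an integer $M$ with
\[
M^{-2}\sum_{K'\in\mathcal S\setminus\{K_0\}}\int_{K'}|Q_{K'}|\dx\le\rho .
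\]
For an integer $L$, divide $K_0$ uniformly into $L^2$ triangles, and every other element of $\mathcal S$ into $(ML)^2$ triangles. Hanging nodes occur only on $\partial K_0$. In each small triangle of $K_0$ with an edge on $\partial K_0$, join the centroid to the vertices and to the hanging nodes. This gives a conforming triangulation $\cT_0$.

The triangles created in the last step cover an area $O(1/L)$. After scaling by $L$, they are translates of finitely many triangles which do not depend on $L$. Since $Q_{tK'}=t^2Q_{K'}$, the form \eqref{cQ} of this triangulation satisfies
\[
L^2\cQ(u)\le-2\rho+\rho+O(1/L).
\]
Any sufficiently large $L$ gives $\cQ(u)<0$.
\end{proof}

\subsection{Choice of the element shape}
Let $z=x_1+ix_2=re^{i\theta}$, $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$.

\begin{lemma}\label{Lm:shape}
For each $\gamma_0\in(0,1)$ there is a constant $C_0$ with the following property. If $(\lambda,u,p)$ solves \eqref{stokes}, $u=\curl\phi$, and $|\partial^3\phi(x)|\le\gamma_0|\partial\bar\partial^2\phi(x)|$ at a point $x\in\Om$, then there is a triangle $K$ with
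\begin{equation}\label{shape}
Q_K(x)\le\frac{H_K}{36}\Big(\nabla p(x)\cdot\Delta u(x)+C_0|\nabla p(x)|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
A rotation of the axes by an angle $\vartheta$ multiplies $\partial^3\phi$ by $e^{3i\vartheta}$ and $\partial\bar\partial^2\phi$ by $e^{-i\vartheta}$. So we may assume that $\partial^3\phi=\gamma\,\partial\bar\partial^2\phi$ at $x$, with $0\le\gamma\le\gamma_0$. In the notation of \eqref{W},
\[
8\,\partial^3\phi=(a_0-3a_2)+i(a_3-3a_1),\qquad 8\,\partial\bar\partial^2\phi=(a_0+a_2)+i(a_3+a_1).
\]
Therefore
\begin{equation}\label{relation}
a_0=(2+s^{-2})a_2,\qquad a_3=(2+s^{-2})a_1,\qquad\text{where }s=\Big(\frac{1-\gamma}{1+3\gamma}\Big)^{1/2}.
\end{equation}
Take $K=\operatorname{diag}(s,1)\hat K$. By \eqref{reference} and \eqref{affine}, the matrix with rows $c_K(W_1)^T$ and $c_K(W_2)^T$ is
\[
\frac12\begin{pmatrix}s(a_3-a_1)&(s+s^{-1})a_2\\ s(a_0-a_2)&-(s+s^{-1})a_1\end{pmatrix}.
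\]
It is symmetric and trace-free by \eqref{relation}. The matrix $Y_K(x)$ differs from it by a linear function of $\nabla p(x)$. Since $s$ stays in a compact subset of $(0,1]$ determined by $\gamma_0$, the last three terms of \eqref{Q} sum to at most $C_0H_K|\nabla p(x)|^2/36$, with $C_0$ depending only on $\gamma_0$.
\end{proof}

\subsection{Regular polygons}
Let $\Om$ be a regular $n$-gon, $n\ge4$, centered at the origin and symmetric about the $x_1$-axis. Let its inradius be $1$, so that its circumradius is $R=1/\cos(\pi/n)\le\sqrt2$. For $n=4$ take $\Om=(-1,1)^2$.

The following classical facts are used.

$\bullet$\quad The buckling eigenvalues of the disk $B_R$ with angular dependence $\cos m\theta$ or $\sin m\theta$ are $(j_{m+1,l}/R)^2$, $l\ge1$, where $j_{m,l}$ is the $l$-th positive zero of the Bessel function $J_m$. In particular, the first two eigenvalues of $B_R$ are $(j_{1,1}/R)^2$ and $(j_{2,1}/R)^2$.

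$\bullet$\quad The first buckling eigenvalue of a bounded plane domain is at least the second eigenvalue of its Dirichlet Laplacian \cite{Pay}.

$\bullet$\quad By the tables in \cite[Chapter 9]{AS}, $j_{1,1}=3.8317\ldots$, $j_{2,1}=5.1356\ldots$ and $j_{5,1}=8.7714\ldots$. Moreover, $J_0\ge-0.403$ on $\R$, and $0<J_1\le0.138$ on $[3.5,j_{1,1})$.

\begin{lemma}\label{Lm:polygon}
The eigenvalue $\lambda=\lambda_1$ is simple, and its stream function $\phi$ is invariant under all symmetries of $\Om$. Furthermore, $w_0:=w(0)\ne0$ and
\begin{equation}\label{center}
\phi=\phi(0)-\frac{\lambda w_0}4r^2+\alpha r^4+\beta r^4\cos4\theta+O(r^5),\qquad
\alpha=\frac{\lambda^2w_0}{64},\qquad 3|\beta|<|\alpha| .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: simplicity and symmetry.} Buckling eigenvalues decrease when the domain grows. For $n\ge5$, the inscribed disk gives $\lambda\le j_{1,1}^2<14.7$, while $(j_{2,1}/R)^2>17$. For $n=4$, the trial function $(1+\cos\pi x_1)(1+\cos\pi x_2)$ gives $\lambda\le4\pi^2/3<13.16$, while $(j_{2,1}/R)^2>13.18$. In both cases,
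\[
\lambda<(j_{2,1}/R)^2\le\lambda_2 ,
\]
so $\lambda$ is simple.

Extend $\phi$ by zero to $B_R$ and let $\phi_m\in H^2_0(B_R)$, $m\ge0$, be its angular Fourier components. They are orthogonal for the form $q(\psi)=\int_{B_R}(|\Delta\psi|^2-\lambda|\nabla\psi|^2)\dx$. Thus
\begin{equation}\label{modes}
\sum_{m\ge0}q(\phi_m)=q(\phi)=0,\qquad
q(\phi_m)\ge\Big(1-\frac{\lambda R^2}{j_{m+1,1}^2}\Big)\int_{B_R}|\Delta\phi_m|^2\dx .
\end{equation}
The factor in parentheses is positive for $m\ge1$. It follows that $\phi_0\ne0$ and $q(\phi_0)\le0$. A symmetry of $\Om$ maps $\phi$ to $\pm\phi$ and fixes $\phi_0$, so it fixes $\phi$. Hence $\phi$, $w$ and $\eta$ contain only the modes $\cos m\theta$ with $m$ divisible by $n$. With $\kappa=\sqrt\lambda$, it follows from \eqref{split} that
\begin{equation}\label{series}
w=\sum_{n\mid m}w_mJ_m(\kappa r)\cos m\theta,\qquad
\eta=\sum_{n\mid m}\eta_mr^m\cos m\theta\qquad\text{for }r<1 .
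\end{equation}
This gives the expansion and the value of $\alpha$ in \eqref{center}, with $\beta=0$ if $n\ge5$.

\emph{Step 2: the radial component.} Let $v=\partial_r\phi_0$. Then $v(0)=v(R)=0$ and
\[
q(\phi_0)=2\pi\int_0^R\big(v'^2+r^{-2}v^2-\lambda v^2\big)\,r\,dr .
\]
On $(0,1)$ we have $v=-w_0\kappa J_1(\kappa r)$. Integrate by parts there, using Bessel's equation, and substitute $y=\sqrt r\,v$ on $(1,R)$. The result is
\begin{equation}\label{radial}
\frac{q(\phi_0)}{2\pi}=w_0^2\kappa^3J_1(\kappa)J_1'(\kappa)+\frac{y(1)^2}2
+\int_1^R\Big(y'^2+\frac{3y^2}{4r^2}-\lambda y^2\Big)dr .
\end{equation}
Suppose that $w_0=0$. Then $y(1)=y(R)=0$ and $y\not\equiv0$. Since $\lambda<\pi^2/(R-1)^2$, the right-hand side of \eqref{radial} is positive, which contradicts $q(\phi_0)\le0$. Thus $w_0\ne0$, and the lemma is proved for $n\ge5$.

\emph{Step 3: an energy bound on the square.} Let $n=4$. Payne's inequality gives $\lambda\ge5\pi^2/4$, and so
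\[
12.33<\lambda<13.16,\qquad3.51<\kappa<3.63 .
\]
Since $y(R)=0$ and $\kappa(R-1)<\pi/2$, the integral in \eqref{radial} is nonnegative. Also $J_1'(\kappa)=J_0(\kappa)-J_1(\kappa)/\kappa\ge-0.443$. Therefore
\[
q(\phi_0)\ge-2\pi\cdot0.138\cdot0.443\,\kappa^3w_0^2\ge-0.123\,\pi\kappa^3w_0^2 .
\]
Write $\phi_4=\psi(r)\cos4\theta$ and $\Delta\phi_4=\zeta(r)\cos4\theta$. By \eqref{modes},
$0.657\,\pi\int_0^R\zeta^2r\,dr\le q(\phi_4)\le-q(\phi_0)$. Hence
\begin{equation}\label{energy}
\int_0^R\zeta^2r\,dr\le0.188\,\kappa^3w_0^2 .
\end{equation}

\emph{Step 4: the coefficient $\beta$ on the square.} Note that $r^{-3}\zeta=(r^{-3}\psi'+4r^{-4}\psi)'$, that $\psi=\beta r^4+O(r^6)$, and that $\psi(R)=\psi'(R)=0$. Thus
\begin{equation}\label{beta}
8\beta=-\int_0^Rr^{-3}\zeta\,dr .
\end{equation}
On $(0,1)$, the function $\zeta$ is a multiple of $J_4(\kappa r)$. So $\zeta=Ar^4\Theta(r^2)$ with a constant $A$ and
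\[
\Theta(t)=1-\xi t+\tfrac5{12}\xi^2t^2-\tfrac{25}{252}\xi^3t^3+\cdots,\qquad\xi=\lambda/20\in[0.616,0.658].
\]
For $0\le t\le1$ the series is alternating with decreasing terms. Consequently,
\[
0<\int_0^1\Theta\,dt\le1-\frac\xi2+\frac{5\xi^2}{36}\le0.745,\qquad
\int_0^1t^4\Theta\,dt\ge\frac15-\frac\xi6+\frac{5\xi^2}{84}-\frac{25\xi^3}{2016}\ge0.112,
\]
because both polynomials decrease in $\xi$ on this interval. The Cauchy--Schwarz inequality gives $\int_0^1t^4\Theta^2dt\ge5\cdot0.112^2$. Since
\[
\int_0^1r^{-3}\zeta\,dr=\frac A2\int_0^1\Theta\,dt,\qquad
\int_0^1\zeta^2r\,dr=\frac{A^2}2\int_0^1t^4\Theta^2dt,
\]
it follows that
\[
\Big(\int_0^1r^{-3}\zeta\,dr\Big)^2\le\frac{0.745^2}{10\cdot0.112^2}\int_0^1\zeta^2r\,dr\le4.43\int_0^1\zeta^2r\,dr .
\]
On $(1,R)$, the same inequality holds with the constant $\int_1^{\sqrt2}r^{-7}dr=7/48<0.15$. Together with \eqref{beta} and \eqref{energy}, these two bounds yield
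\[
64\beta^2\le4.58\int_0^R\zeta^2r\,dr\le0.862\,\kappa^3w_0^2 .
\]
Since $\alpha=\kappa^4w_0/64$, we conclude that
\[
\frac{9\beta^2}{\alpha^2}\le\frac{576\cdot0.862}{\kappa^5}<\frac{497}{532}<1 ,
\]
which is the last assertion in \eqref{center}.
\end{proof}

\begin{theorem}\label{Th:above}
Let $\Om$ be a square, or any regular polygon with at least four sides. There exist a triangulation $\cT_0$ of $\Om$ and a constant $c>0$ such that, on the uniform refinements of $\cT_0$,
\[
\lambda_{1,h}=\lambda_1+ch^2+o(h^2).
\]
In particular, the first Stokes eigenvalue by the CR element and the buckling load by the Morley element are strictly larger than the exact value for all sufficiently small $h$.
\end{theorem}

\begin{proof}
Let $u=\curl\phi$ be the normalized first eigenfunction. Since $\phi$ is analytic, \eqref{center} gives
\[
\partial^3\phi=12\beta z+O(r^2),\qquad\partial\bar\partial^2\phi=4\alpha z+O(r^2).
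\]
Fix $\gamma_0$ with $3|\beta|/|\alpha|<\gamma_0<1$. Then Lemma \ref{Lm:shape} applies, with one constant $C_0$, at all points close to the origin.

By Lemma \ref{Lm:pressure}, the analytic function $\eta$ is not constant. Let $m$ be the smallest positive index with $\eta_m\ne0$ in \eqref{series}, so that $m\ge4$. Since $\nabla w=-\frac12\lambda w_0x+O(r^3)$, it follows from \eqref{split} that
\begin{align*}
\nabla p\cdot\Delta u&=\lambda^2\,\nabla\eta\cdot\nabla w=-\tfrac12m\lambda^3w_0\eta_m\,r^m\cos m\theta+O(r^{m+1}),\\
|\nabla p|^2&=\lambda^2|\nabla\eta|^2=O(r^{2m-2}).
\end{align*}
As $w_0\eta_m\ne0$, there is an angle $\theta$ with $w_0\eta_m\cos m\theta>0$. Since $2m-2>m$, the right-hand side of \eqref{shape} is negative on this ray for small $r>0$. Hence $Q_K(x_0)<0$ for some triangle $K$ and some $x_0\in\Om$. Lemma \ref{Lm:mesh} provides $\cT_0$ with $\cQ(u)<0$. The eigenvalue $\lambda_1$ is simple, so Theorem \ref{Th:expansion} gives the assertion with $c=-\cQ(u)$.
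\end{proof}

\begin{remark}
On each of these polygons, Theorems \ref{Th:below} and \ref{Th:above} show that the same eigenvalue converges from below for one initial triangulation and from above for another. The triangulation in Theorem \ref{Th:above} is fixed, so its refinements are quasi-uniform, but the ratio of its largest to its smallest element is not estimated here. Theorem \ref{Th:above} makes no claim for other polygons. For a simple eigenvalue on any convex polygon, Theorem \ref{Th:expansion} and Lemma \ref{Lm:mesh} show that convergence from above at exactly second order occurs for some $\cT_0$ if and only if $Q_K(x)<0$ for some triangle $K$ and some $x\in\Om$.
\end{remark}

\end{document}
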